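\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qq}{\mathbb Q(q)}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\aA}{{}_{\mathcal A}}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\mathbb I_\bullet}
\newcommand{\Iw}{\mathbb I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uid}{\dot{\mathbf U}^\imath}
\newcommand{\B}{\mathbf B}
\newcommand{\bP}{\mathbf P}
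\newcommand{\bR}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ipsi}{\psi_\imath}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\bj}{\mathbf j}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}

\title[Stability of $\imath$canonical bases]{Stability of $\imath$canonical bases for quantum symmetric pairs of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B10}
\keywords{Quantum symmetric pairs, canonical bases, stability conjecture}

\begin{document}

\begin{abstract}
For quantum symmetric pairs of arbitrary symmetrizable Kac-Moody type, we determine exactly the parameters for which the $\imath$canonical bases of Bao and Wang are stable. Such parameters always exist. This proves the stability conjecture of Bao and Wang, which Watanabe had proved in locally finite type. The new tool is an identity for the degrees in $q$ of the values of a spherical linear form on a crystal lattice. No classification of Satake diagrams is used. We also extend the $\imath$canonical bases and the stability theorem to generalized Satake diagrams.
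\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\U$ be a quantum group of symmetrizable Kac-Moody type. Lusztig's canonical basis of the modified form $\Ud$ descends to the canonical basis of ${}^\omega L(\la)\otimes L(\mu)$ for \emph{all} dominant weights $\la,\mu$ \cite[Chapter 25]{Lu94}.

Let $(\U,\Ui)$ be a quantum symmetric pair in the sense of Letzter and Kolb \cite{Le99,Ko14}. It depends on an admissible pair $(\Ib,\tau)$ and on parameters $\vs_i,\kappa_i$ indexed by $\Iw=\I\setminus\Ib$. Bao and Wang constructed $\imath$canonical bases in finite type \cite{BW18a,BW18b} and then in Kac-Moody type \cite{BW21}. In their theory, ${}^\omega L(\la)\otimes L(\mu)$ is replaced by
\[
L^\imath(\la,\mu)=\U v_{\la,\mu}\subset L(\la)\otimes L(\mu),\qquad v_{\la,\mu}=\eta_{\wb\la}\otimes\eta_\mu .
\]
The $\imath$canonical basis of this module consists of the nonzero members of a family $G^\imath_{\la,\mu}(b)$, where $b=(b_1,b_2)\in\B_\bullet\times\B$. The main theorem of \cite{BW21}, Theorem 7.2 there, provides a basis $\{b_1\diamondsuit^\imath_z b_2\}$ of the modified form $\Uid$ such that
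\begin{equation}\label{eq:main}
(b_1\diamondsuit^\imath_z b_2)\,v_{\la,\mu}=G^\imath_{\la,\mu}(b),\qquad z=\overline{\wb\la+\mu},
\end{equation}
for $\la,\mu\gg0$. How large $\la$ and $\mu$ must be depends on $b$.

The restriction to large weights comes from the contraction maps, which are the $\Ui$-homomorphisms
\begin{equation}\label{eq:contr}
\pi_{\la,\mu,\nu}:L^\imath(\la+\tau\nu,\mu+\nu)\longrightarrow L^\imath(\la,\mu),\qquad v_{\la+\tau\nu,\mu+\nu}\mapsto v_{\la,\mu}.
\end{equation}
The $\imath$canonical bases are called \emph{stable} if, for all dominant $\la,\mu,\nu$, the map $\pi_{\la,\mu,\nu}$ is \emph{based}: it sends each basis element to a basis element or to zero, and its kernel is spanned by basis elements. Stability can fail \cite[Remark 7.3]{BW21}. The \emph{stability conjecture} asserts that it holds for suitable parameters; see \cite[Remark 6.18]{BW18b}, and \cite[\S3.4]{Wa24} for the Kac-Moody formulation used here.

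\subsection{Obstacles}
The bound on Cartan integers assumed in \cite{BW21} is no longer needed, by work of Appel--Vlaar and Kolb \cite{AV22,Ko22}. Watanabe proved the stability conjecture for quasi-split pairs of locally finite type \cite{Wa21}, for finite type of real rank one \cite{Wa23}, and then for all pairs of locally finite type \cite{Wa24}. These are the pairs whose subdiagrams of real rank one are all of finite type. Meereboer \cite{Me25} obtained an analogue for nontrivial characters in finite Hermitian type.

Watanabe's proof ends with a calculation of spherical vectors in each of the eight finite families of real rank one. In Kac-Moody type there is no such list. Moreover, the relevant invariant linear form on $L(\la)$ need not be represented by a vector (Remark~\ref{rem:infinite}). A separate question is which of the general parameters allowed in \cite{BW21} give stability.

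\subsection{Goal}
We prove the conjecture and answer this question. For $i\in\Iw$ set
\[
a_i=\pair{h_i}{\wb\alpha_{\tau i}}\in\{2,0,-1,-2,\dots\}.
\]
Write $q_i=q^{d_i}$. Define $p_i\in d_i^{-1}\Z$ by requiring $q^{d_ip_i}$ to be the lowest power of $q$ in the Laurent polynomial $\vs_i\neq0$. Consider the condition
\begin{equation}\tag{$\mathrm S_i$}\label{S}
\begin{cases}
p_i>-2 & \text{if } a_i=2,\\
p_i,\,p_{\tau i}>-1 & \text{if } a_i=0,\\
p_i,\,p_{\tau i}>-1\ \text{ and }\ p_i+p_{\tau i}>-1 & \text{if } a_i=-1,\\
p_i,\,p_{\tau i}>-1\ \text{ and }\ p_i+p_{\tau i}\ge0 & \text{if } a_i\le-2.
\end{cases}
\end{equation}

\begin{mainthm}\label{thm:A}
Consider an admissible pair of any symmetrizable Kac-Moody type with any parameters as in \cite{BW21}, or a generalized Satake diagram with $\kappa=0$ (see \S\ref{sec:Satake}--\ref{sec:par}). The $\imath$canonical bases are stable if and only if $\kappa_i=0$ and \eqref{S} holds for every $i\in\Iw$.

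Such parameters exist for every diagram. In particular, the stability conjecture is true.
\end{mainthm}

Generalized Satake diagrams were introduced into this subject by Regelskis and Vlaar \cite{RV20}. Whether they admit $\imath$canonical bases was asked in \cite[\S1.8]{BW21}. For $\kappa=0$ we construct these bases on modules in Theorem~\ref{thm:modules}, and on $\Uid$ as follows.

\begin{mainthm}\label{thm:B}
Consider a generalized Satake diagram, with $\kappa=0$.
\begin{enumerate}
\item For $z\in X_\imath$ and $b=(b_1,b_2)\in\B_\bullet\times\B$, there is a unique $b_1\diamondsuit^\imath_zb_2\in\Uid\one_z$ satisfying \eqref{eq:main} for $\la,\mu\gg0$. These elements are bar invariant. They form a $\Qq$-basis of $\Uid$ and a $\Z[q,q^{-1}]$-basis of its integral form.
\item The identity \eqref{eq:main} holds for all $b$ and all dominant $\la,\mu$ if and only if \eqref{S} holds for every $i\in\Iw$.
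\end{enumerate}
\end{mainthm}

For admissible pairs, part (1) is \cite[Theorem 7.2]{BW21}.

The criterion simplifies in the usual situations. If all $\vs_i\in\pm q^{\Z}$, as in \cite{BW18b,Wa24}, it says that $\kappa=0$ and that $p_i>-1$ whenever $\tau i\ne i$. If all $\vs_i\in\Z[q_i,q_i^{-1}]$, as is automatic for a symmetric Cartan datum, it says that
\[
\kappa=0,\qquad \vs_i\in\Z q_i^{-1}\ \text{ if }a_i=2,\qquad \vs_i\in\Z[q_i]\ \text{ if }a_i\le0 .
\]

\subsection{A degree identity}
Watanabe \cite{Wa23,Wa24} reduced stability to the behavior at $q=\infty$ of the $\Ui$-invariant linear forms $\phi$ on highest weight modules, and then to real rank one. We follow this plan. We reprove both reductions, since we need them for all parameters and in both directions.

The new step is Proposition~\ref{prop:degree}. Invariance relates $\phi\circ F_i^{(n)}$ to $\phi\circ E_{\tau i}^{(n)}$ through the braid operator $T_{\wb}$. The form $\phi\circ E_{\tau i}^{(n)}$ only detects vectors that are highest for $\Ib$, and on these $T_{\wb}$ rescales the crystal lattice by a known power of $q$. This gives an exact recursion for degrees in $q$. The diagram and the parameters enter it only through $a_i$, $p_i$ and $p_{\tau i}$.

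Our treatment of integrality, and of the limit $\la,\mu\to\infty$, adapts arguments of \cite{BW18b,BW21}.

\subsection{The organization}
Section~\ref{sec:QG} concerns the $\U$-modules $L^\imath(\la,\mu)$, and Section~\ref{sec:Ui} the algebra $\Ui$ and its integral form. Section~\ref{sec:sph} contains the degree identity and its analysis. Theorem~\ref{thm:A} is proved in Section~\ref{sec:mod}, and Theorem~\ref{thm:B} in Section~\ref{sec:Udot}.

\section{Quantum groups and canonical bases}\label{sec:QG}

We fix notation and compare the canonical bases of the modules $L^\imath(\la,\mu)$ for different weights. No parameters occur in this section.

\subsection{}
We use the conventions of \cite{Lu94,BW21}. Let $(\I,\cdot)$ be a Cartan datum and $d_i=i\cdot i/2$. Fix a root datum $(Y,X,\dots)$ with linearly independent simple roots $\alpha_i\in X$ and linearly independent simple coroots $h_i\in Y$. Let $X^+$ be the set of dominant weights. The algebra $\U$ has generators $E_i,F_i,K_h$. With $K_i=K_{d_ih_i}$, its coproduct satisfies
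\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1}.
\]
The counit is $\varepsilon$ and the bar involution is $\psi$. We write $T_w$ for Lusztig's $T''_{w,+1}$, both on $\U$ and on integrable modules.

Let $\B$ be the canonical basis of Lusztig's algebra $\mathbf f$. An element $b\in\B$ has weight $|b|$, height $\hgt b$, and images $b^\pm\in\U^\pm$. The simple module $L(\la)$ has highest weight vector $\eta_\la$ and extremal canonical basis elements $\eta_{w\la}$. Let $\delta_\la$ be the linear form on $L(\la)$ which is $1$ on $\eta_\la$ and vanishes on the other weight spaces.

For $c\in\Qq$, let $\deg c$ be its degree at $q=\infty$, with $\deg0=-\infty$. Put $\A=\Z[q,q^{-1}]$ and $\bA=\{c\mid\deg c\le0\}$. If $M$ has a canonical basis, then $\aA M$ and $\cL(M)$ denote its spans over $\A$ and $\bA$. We write $\equiv$ for congruence modulo $q^{-1}\cL(M)$, and $\cL(\la)=\cL(L(\la))$.

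\subsection{}
We use two standard facts.
\begin{enumerate}
\item[(C1)] A tensor product of modules $L(\la)$, $\la\in X^+$, is a based module, whose $\A$-form and lattice are the tensor products of those of the factors. The homomorphism $\chi:L(\la+\mu)\to L(\la)\otimes L(\mu)$ with $\eta_{\la+\mu}\mapsto\eta_\la\otimes\eta_\mu$ is based \cite[Theorem 2.9, Proposition 2.11]{BW16}.
\item[(C2)] For $J\subset\I$, let $\U_J$ be generated by $E_j,F_j,K_j^{\pm1}$ $(j\in J)$. There are weight vectors $u_s\in L(\la)$, killed by $E_j$ $(j\in J)$ and including $\eta_\la$, such that $L(\la)=\bigoplus_s\U_Ju_s$ and the crystal base of $L(\la)$ is the direct sum of the crystal bases of the simple modules $\U_Ju_s$ generated by the $u_s$ \cite[Theorem 3]{Ka91}.
\end{enumerate}
We fix one such \emph{$J$-decomposition} for each $J$.

\begin{lem}\label{lem:cover}
Let a family of subsets $J$ cover $\I$, and let $\mu\ne\la$. Then $\cL(\la)_\mu$ is the sum of the $\cL(\U_Ju_s)_\mu$, taken over all $J$ in the family and all $s$ with $\wt u_s>\mu$.
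\end{lem}

\begin{proof}
A crystal basis element of weight $\mu$ is not killed by some Kashiwara operator $\tilde e_j$. If $j\in J$, it is therefore a non-highest element of the crystal of some $\U_Ju_s$. Now apply Nakayama's lemma.
\end{proof}

\subsection{The modules $L^\imath(\la,\mu)$}
Let $\Ib\subset\I$ be of finite type, with longest element $\wb$. Put $\Iw=\I\setminus\Ib$ and $\U_\bullet=\U_{\Ib}$, and let $\B_\bullet\subset\B$ be the corresponding canonical basis. Set $\Lambda=\B_\bullet\times\B$. For $b=(b_1,b_2)\in\Lambda$, put $|b|=|b_1|-|b_2|$.

The space $\bP=\U^-\U_\bullet^+$ has the basis $\{b_2^-b_1^+\mid b\in\Lambda\}$, whose $\A$-span we denote by $\aA\bP$. The subscript in $\bP_{<r}$ and $\aA\bP_{<r}$ indicates the span of the basis elements with $\hgt b_2<r$. Let $b_1\diamondsuit_\zeta b_2$ be the canonical basis elements of $\Ud\one_\zeta$.

\begin{lem}\label{lem:x}
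For $b\in\Lambda$ and $\zeta\in X$, we have $b_1\diamondsuit_\zeta b_2=x_{b,\zeta}\one_\zeta$ with
\[
x_{b,\zeta}\in b_2^-b_1^++\aA\bP_{<\hgt b_2}
\]
of weight $|b|$. The element $x_{b,\zeta}$ depends on $\zeta$ only through the numbers $\pair{h_j}{\zeta}$, $j\in\Ib$.
\end{lem}

\begin{proof}
Take $\mu\gg0$ and $\la=\mu-\zeta$, and let $\xi_{-\la}$ be the lowest weight vector of ${}^\omega L(\la)$. For $c_1,c_2\in\B$,
\begin{equation}\label{eq:tri}
c_2^-c_1^+(\xi_{-\la}\otimes\eta_\mu)=c_1^+\xi_{-\la}\otimes c_2^-\eta_\mu+(\text{terms of smaller height in both factors}).
\end{equation}
The subspace $V=\U_\bullet^+\xi_{-\la}\otimes L(\mu)$ is stable under $F_i$ $(i\in\I)$ and $E_j$ $(j\in\Ib)$, so $V=\bP(\xi_{-\la}\otimes\eta_\mu)$ by \eqref{eq:tri}. The bar involution acts on $V$ by $x(\xi_{-\la}\otimes\eta_\mu)\mapsto\psi(x)(\xi_{-\la}\otimes\eta_\mu)$. Also, $V$ is spanned by tensor products of canonical basis elements. Hence it contains the canonical basis element with leading term $b_1^+\xi_{-\la}\otimes b_2^-\eta_\mu$. This element is $(b_1\diamondsuit_\zeta b_2)(\xi_{-\la}\otimes\eta_\mu)$ by \cite[25.2.1]{Lu94}.

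Expand $b_1\diamondsuit_\zeta b_2$ in the $\A$-basis $c_2^-c_1^+\one_\zeta$. If there were terms with $c_1\notin\B_\bullet$, one of maximal height among them would give a component outside $V$, by \eqref{eq:tri}. So there are none, and comparing leading terms gives the first assertion.

Suppose $\zeta'$ agrees with $\zeta$ on all $h_j$, $j\in\Ib$. Put $\la'=\mu-\zeta'$, and define $V'$ accordingly. The $\U_\bullet$-modules $\U_\bullet^+\xi_{-\la}$ and $\U_\bullet^+\xi_{-\la'}$ are isomorphic, and both are killed by $F_i$ for $i\in\Iw$. So the resulting bijection $V\to V'$ commutes with the action of $\bP$. It matches the tensor product bases and the bar involutions, hence the canonical bases. Thus $x_{b,\zeta}-x_{b,\zeta'}$ kills $\xi_{-\la}\otimes\eta_\mu$ for $\mu\gg0$, and it is zero by \eqref{eq:tri}.
\end{proof}

Let $\la,\mu\in X^+$ and $\zeta=\wb\la+\mu$. For weight reasons, $E_i$ kills $\U_\bullet v_{\la,\mu}$ when $i\in\Iw$. Hence $L^\imath(\la,\mu)=\bP v_{\la,\mu}$.

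By \cite[Theorem 2.2]{BW21}, $L^\imath(\la,\mu)$ is a based submodule of $L(\la)\otimes L(\mu)$. The proof there, due to Kashiwara, gives a based surjection onto it from a module ${}^\omega L(\la_1)\otimes L(\mu_1)$ which matches the cyclic vectors. Together with \cite[25.2.1]{Lu94}, this shows that the map $\Ud\one_\zeta\to L^\imath(\la,\mu)$, $u\mapsto uv_{\la,\mu}$, is based. Put
\[
G_{\la,\mu}(b)=x_{b,\zeta}\,v_{\la,\mu}\qquad(b\in\Lambda).
\]
These vectors span $L^\imath(\la,\mu)$. So the nonzero ones are distinct and form its canonical basis, and $\aA L^\imath(\la,\mu)=\aA\bP v_{\la,\mu}$. For fixed $b$ and $\la,\mu\gg0$, we have $G_{\la,\mu}(b)\ne0$, since its leading term is $b_1^+\eta_{\wb\la}\otimes b_2^-\eta_\mu$. Note also that $x_{(1,b_2),\zeta}=b_2^-$.

The homomorphism in the next lemma is due to Watanabe \cite{Wa23} when $\nu'=\tau\nu$.

\begin{lem}\label{lem:iota}
Let $\la,\mu,\nu,\nu'\in X^+$. Put $\la'=\la+\nu'$, $\mu'=\mu+\nu$ and $\varpi=\wb\nu'+\nu$. Assume $\pair{h_j}{\varpi}=0$ for $j\in\Ib$. Then $\varpi\in X^+$, and there is a $\U$-homomorphism
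\[
\iota:L^\imath(\la',\mu')\longrightarrow L(\varpi)\otimes L^\imath(\la,\mu),\qquad v_{\la',\mu'}\mapsto\eta_\varpi\otimes v_{\la,\mu}.
\]
It maps $\cL(L^\imath(\la',\mu'))$ into $\cL(\varpi)\otimes\cL(L^\imath(\la,\mu))$, and $(\delta_\varpi\otimes1)\iota\,G_{\la',\mu'}(b)=G_{\la,\mu}(b)$ for all $b\in\Lambda$.
\end{lem}

\begin{proof}
For $i\in\Iw$ the coroot $\wb h_i$ is positive, so $\varpi\in X^+$.

The $\U_\bullet$-module $\U_\bullet v_{\la',\mu'}$ is the tensor product of simple modules of lowest weight $\wb\la'$ and highest weight $\mu'$. The weights $-\wb\nu'$ and $\nu$ agree on $\Ib$. So Lusztig's contraction \cite[\S25.1]{Lu94} is a $\U_\bullet$-homomorphism $\U_\bullet v_{\la',\mu'}\to\U_\bullet v_{\varpi+\la,\mu}$ matching the two cyclic vectors. These have the same weight in $X$. In both spaces a $\U_\bullet$-highest weight vector is $\U$-highest. By complete reducibility, the map extends to a $\U$-homomorphism
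\[
\varrho:L^\imath(\la',\mu')\to L^\imath(\varpi+\la,\mu).
\]
It sends $G_{\la',\mu'}(b)$ to $G_{\varpi+\la,\mu}(b)$, so it preserves the lattices.

Since $F_j\eta_\varpi=0$ for $j\in\Ib$, we have $\chi(\eta_{\wb(\varpi+\la)})=\eta_\varpi\otimes\eta_{\wb\la}$. Thus $\iota=(\chi\otimes1)\varrho$ has the required value on $v_{\la',\mu'}$, and it preserves the lattices by (C1).

Finally, $\delta_\varpi F_i=0$ for $i\in\I$, while $\delta_\varpi E_j=0$ and $\delta_\varpi K_j=\delta_\varpi$ for $j\in\Ib$. So $\delta_\varpi\otimes1$ commutes with the action of $\bP$. The last assertion now follows from Lemma~\ref{lem:x}.
\end{proof}

\section{The $\imath$quantum groups $\Ui$}\label{sec:Ui}

We state the results on $\Ui$ that we take from the literature. We then check that the $\imath$divided powers of \cite{BW21} do not require admissibility.

\subsection{}\label{sec:Satake}
Let $\tau$ be an involution of the Cartan datum which preserves $\Ib$ and acts there as $-\wb$. We assume that it extends to involutions of $X$ and $Y$ preserving the pairing. The involution $\theta=-\wb\tau$ fixes $\alpha_j$ and $h_j$ for $j\in\Ib$. Put
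\[
\breve X=\{\mu-\theta\mu\mid\mu\in X\},\qquad X_\imath=X/\breve X,\qquad Y^\imath=\{h\in Y\mid\theta h=h\}.
\]
The class of $\mu$ in $X_\imath$ is $\overline\mu$.

If $\theta\mu=-\mu$, then $\pair{h_j}{\mu}=0$ for $j\in\Ib$, so $\wb\mu=\mu$ and $\tau\mu=\mu$. In particular $h_i-h_{\tau i}$ vanishes on $\breve X$, and so lies in $Y^\imath$. For $i\in\Iw$ write
\[
\beta_i=\alpha_i-\theta\alpha_i=\alpha_i+\alpha_{\tau i}+\gamma_i,\qquad \gamma_i\in\textstyle\sum_{j\in\Ib}\N\alpha_j .
\]
Then $\beta_i=\beta_{\tau i}$, $a_i=a_{\tau i}$ and $\pair{h_i}{\beta_i}=a_i+2$. Since $\pair{h_j}{\beta_i}=0$ for $j\in\Ib$, every neighbor of $i$ in $\Ib$ occurs in $\gamma_i$.

Call $i\in\Iw$ \emph{split} if $\tau i=i$ and $i$ has no neighbor in $\Ib$, and \emph{nonsplit} otherwise. If $i$ is split, then $a_i=2$ and $h_i$ takes even values on $\breve X$. If $i$ is nonsplit, then $a_i\le1$.

The pair $(\Ib,\tau)$ is a \emph{generalized Satake diagram} if $a_i\neq1$ for all $i\in\Iw$; see \cite[\S2.2]{RV20}. We assume this from now on. Let $2\rho_\bullet$ and $2\rho^\vee_\bullet$ be the sums of the positive roots and coroots of $\Ib$, and put
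\[
c_i=a_i+\pair{h_i}{2\rho_\bullet},\qquad \epsilon_i=(-1)^{\pair{2\rho_\bullet^\vee}{\alpha_i}}.
\]
The \emph{admissible} pairs are the generalized Satake diagrams with $\epsilon_i=1$ whenever $\tau i=i\in\Iw$.

\subsection{}\label{sec:par}
The parameters $\vs_i\in\A\setminus\{0\}$, $i\in\Iw$, are subject to
\begin{equation}\label{eq:vs}
\vs_{\tau i}=\epsilon_iq_i^{-c_i}\,\psi(\vs_i),\qquad\text{and}\qquad \vs_{\tau i}=\vs_i\ \text{ if }a_i=0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:degvs}
\deg\vs_i=-d_i(p_{\tau i}+c_i).
\end{equation}
Put $B_j=F_j$ for $j\in\Ib$, and
\[
Y_i=\vs_iT_{\wb}(E_{\tau i})K_i^{-1},\qquad B_i=F_i+Y_i+\kappa_iK_i^{-1}\qquad(i\in\Iw).
\]
The subalgebra $\Ui\subset\U$ is generated by $B_i$ $(i\in\I)$, $E_j$ $(j\in\Ib)$ and $K_h$ $(h\in Y^\imath)$.

For admissible pairs, \cite[\S3.2]{BW21} allows certain nonzero $\kappa_i\in\A$. We only need to know that these are bar invariant and occur only at split nodes. They will be excluded in Proposition~\ref{prop:kappa}. \emph{Outside that proposition we assume $\kappa=0$.}

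For a word $\bj$ in $\I$, let $F_\bj$ and $B_\bj$ be the corresponding products, and let $l(\bj)$ be its length. Fix a set $\mathcal J$ of words such that the $F_\bj$, $\bj\in\mathcal J$, form a basis of $\U^-$. The following facts are known for generalized Satake diagrams.
\begin{enumerate}
\item[(Q1)] We have $\Delta(\Ui)\subset\Ui\otimes\U$. The algebra $\Ui$ is spanned by the $B_\bj\,yK_h$ with $\bj\in\mathcal J$, $y\in\U_\bullet^+$, $h\in Y^\imath$. See \cite[\S\S5--6]{Ko14}, \cite[\S4]{RV20} and \cite[\S2]{KY21}.
\item[(Q2)] There is an antilinear algebra involution $\ipsi$ of $\Ui$ which fixes the $B_i$ and $E_j$ and inverts the $K_h$. There is a formal sum $\Upsilon=\sum\Upsilon_\gamma$ over $\gamma\in\sum_i\N\beta_i$, with $\Upsilon_\gamma\in\U^+_\gamma$ and $\Upsilon_0=1$, such that $\ipsi(u)\Upsilon=\Upsilon\psi(u)$ for $u\in\Ui$. See \cite{AV22} and \cite[\S\S3--4]{Ko22}, which extend \cite{BW18a,BK19}. The range of $\gamma$ is read off from the recursion defining $\Upsilon$.
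\item[(Q3)] If $\tau i=i\in\Iw$, then $\psi\big(r_i(T_{\wb}E_i)\big)=\epsilon_iq_i^{2-c_i}\,r_i(T_{\wb}E_i)$. Here $r_i$ and ${}_ir$ are Lusztig's skew derivations. This is a form of \cite[Theorem 4.1]{BW21}; see \cite[Proposition 2.1 and the proof of Lemma 3.5]{Ko22}.
\end{enumerate}

\subsection{The $\imath$divided powers}
The following lemma is as in \cite[\S5.2]{BW21}.

\begin{lem}\label{lem:boson}
Let $i$ be nonsplit, and put $Z_i=F_iY_i-q_i^{-2}Y_iF_i$. Then $Z_i\in\U_\bullet^+$, $\varepsilon(Z_i)=0$ and $\ipsi(Z_i)=-q_i^2Z_i$. Moreover, $Z_i$ commutes with $F_i$ and $Y_i$.
\end{lem}

\begin{proof}
We have $Z_i=\vs_i[F_i,T_{\wb}E_{\tau i}]K_i^{-1}$, which is zero if $\tau i\ne i$. Let $\tau i=i$, so that $\gamma_i\ne0$. Then $s_i\wb\alpha_i$ is positive, so $T_iT_{\wb}E_i\in\U^+$. Thus ${}_ir(T_{\wb}E_i)=0$ by \cite[38.1.6]{Lu94}. By \cite[3.1.6]{Lu94},
\[
Z_i=\vs_i\,r_i(T_{\wb}E_i)/(q_i^{-1}-q_i).
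\]
This is an element of $\U^+_\bullet$ of weight $\gamma_i$. Its image under $\ipsi$ is given by (Q3) and \eqref{eq:vs}.

Let $j\in\Ib$. Then $E_j$ commutes with $F_i$. Also, $T_{\wb}(F_{\tau j})=-K_j^{-1}E_j$ commutes with $T_{\wb}E_{i}$. Since $\pair{h_j}{\beta_i}=0$, it follows that $E_j$ commutes with $Y_i$.
\end{proof}

The algebra $\Ui$ inherits an $X_\imath$-grading from $\U$. Its modified form is $\Uid=\bigoplus_{z\in X_\imath}\Uid\one_z$, where
\[
\Uid\one_z=\Ui\Big/\sum_{h\in Y^\imath}\Ui\big(K_h-q^{\pair hz}\big).
\]
It acts on weight $\U$-modules, with $\one_z$ projecting to the weights of class $z$. As in \cite{BW21}, $\aA\Uid$ consists of the $u\in\Uid$ such that $u\one_\zeta\in\aA\Ud$ for all $\zeta\in X$. Put
\[
\bR=\aA\Uid\cap\ipsi(\aA\Uid).
\]
This is a $\ipsi$-stable $\A$-algebra containing $\aA\U^\pm_\bullet\one_z$.

\begin{prop}\label{prop:idp}
For $i\in\I$, $n\ge1$ and $z\in X_\imath$, there is $B^{(n)}_{i,z}\in\bR\one_z$ such that
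\[
B^{(n)}_{i,z}\one_\zeta\in F_i^{(n)}\one_\zeta+\sum_{k<n}F_i^{(k)}\,\aA\U^+\one_\zeta\qquad\text{whenever }\overline\zeta=z .
\]
\end{prop}

\begin{proof}
For $i\in\Ib$, take $F_i^{(n)}\one_z$.

Let $i$ be split. The parity of $\pair{h_i}{\zeta}$ depends only on $z$. For this parity, \cite{BW18a,BeW18} give a polynomial $P(t)=\sum_k m_kt^{n-2k}$ with bar invariant coefficients and $m_0=1/[n]_i!$, such that $P(F_i+q_i^{-1}E_iK_i^{-1})\one_\zeta\in\aA\Ud$. Take
\[
B^{(n)}_{i,z}=\sum_km_k(q_i\vs_i)^kB_i^{n-2k}\one_z .
\]
It is $\ipsi$-invariant, since $q_i\vs_i$ is bar invariant. On $\one_\zeta$, its component of weight $(2s-n)\alpha_i$, $s\ge0$, is $(q_i\vs_i)^s$ times that of the previous element. So it is integral, and it has the required form.

Let $i$ be nonsplit. Consider the algebra with generators $\mathsf x,\mathsf y,\mathsf z$, in which $\mathsf z$ is central and $\mathsf{xy}-q_i^{-2}\mathsf{yx}=\mathsf z$. The elements $\mathsf b_n=\sum_kq_i^{-k(n-k)}\mathsf y^{(k)}\mathsf x^{(n-k)}$ satisfy
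\[
[n]_i\mathsf b_n=\mathsf b_{n-1}(\mathsf x+\mathsf y)-q_i^{2-n}\mathsf z\,\mathsf b_{n-2}.
\]
This follows from $\mathsf x^{(m)}\mathsf y=q_i^{-2m}\mathsf y\mathsf x^{(m)}+q_i^{1-m}\mathsf z\mathsf x^{(m-1)}$, as computed in \cite[Lemma 5.9]{BW21}. Hence $\mathsf b_n=P(\mathsf x+\mathsf y,\mathsf z)$ for a polynomial $P$. The algebra has an antilinear automorphism which exchanges $\mathsf x$ and $\mathsf y$ and sends $\mathsf z$ to $-q_i^2\mathsf z$. Applying it and using Lemma~\ref{lem:boson}, we get
\[
P(B_i,Z_i)=\sum_kq_i^{-k(n-k)}Y_i^{(k)}F_i^{(n-k)},\qquad
\ipsi\big(P(B_i,Z_i)\big)=\sum_kq_i^{k(n-k)}F_i^{(k)}Y_i^{(n-k)} .
\]
Now $Y_i^{(k)}\one_\zeta\in\aA\U^+\one_\zeta$ for all $\zeta$, by \cite[\S41.1]{Lu94}. So we may take $B^{(n)}_{i,z}=\ipsi(P(B_i,Z_i))\one_z$.
\end{proof}

\begin{lem}\label{lem:gen}
Let $M_0$ be an $\A$-submodule of a weight $\U$-module. Assume that $M_0$ is spanned by weight vectors and is stable under $\aA\U^+$. Then $\bR M_0=\aA\U^-M_0$.
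\end{lem}

\begin{proof}
We have $\bR M_0\subset\aA\Ud M_0=\aA\U^-M_0$. Let $M_r$ be the sum of the $b^-M_0$ with $b\in\B$ and $\hgt b\le r$. It is stable under $\aA\U^+$. For a weight vector $m\in M_{r-n}$ of class $z$, we therefore have $B^{(n)}_{i,z}m\in F_i^{(n)}m+M_{r-1}$. So $M_r\subset\bR M_0$ by induction on $r$.
\end{proof}

\subsection{}
The quotient of $\Ud\one_\zeta$ by the left ideal $\sum_{i\in\Iw}\U E_i\U^+\one_\zeta$ is a weight module. Let $e_\zeta$ be the image of $\one_\zeta$. By the triangular decomposition, $x\mapsto xe_\zeta$ identifies $\bP$ with this module, and $\aA\bP$ with $\aA\Ud e_\zeta$. For $z=\overline\zeta$, define
\[
\pr_\zeta:\Uid\one_z\longrightarrow\bP\qquad\text{by}\qquad ue_\zeta=\pr_\zeta(u)e_\zeta .
\]
This map preserves $X_\imath$-degrees. If $\zeta=\wb\la+\mu$, then $uv_{\la,\mu}=\pr_\zeta(u)v_{\la,\mu}$.

\begin{lem}\label{lem:pr}
The map $\pr_\zeta$ is bijective, and $\pr_\zeta(\aA\Uid\one_z)=\aA\bP$. Moreover, $\bR=\aA\Uid$.
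\end{lem}

\begin{proof}
For $y\in\U^+_\bullet$ we have
\begin{equation}\label{eq:unitri}
\pr_\zeta(B_\bj\,y\one_z)\in F_\bj\,y+\bP_{<l(\bj)} .
\end{equation}
With (Q1) this proves bijectivity. Lemma~\ref{lem:gen}, applied to $\aA\U_\bullet^+e_\zeta$, gives $\pr_\zeta(\bR\one_z)=\aA\bP$. Since $\pr_\zeta(\aA\Uid\one_z)\subset\aA\bP$, the rest follows.
\end{proof}

\section{Spherical forms at $q=\infty$}\label{sec:sph}

In this section we determine when the $\Ui$-invariant form on $L(\xi)$ reduces to $\delta_\xi$ at $q=\infty$. For a linear form $\phi$ and $u\in\U$, we write $\phi u$ for $\phi\circ u$.

\subsection{}
Call $\xi\in X^+$ \emph{spherical} if $\theta\xi=-\xi$ and $\pair{h_i}{\xi}$ is even for all split $i$. Every element of $X^+\cap\breve X$ is spherical.

\begin{lem}\label{lem:phi}
For spherical $\xi$, there is a linear form $\phi_\xi$ on $L(\xi)$ with $\phi_\xi(\eta_\xi)=1$ and $\phi_\xi u=\varepsilon(u)\phi_\xi$ for $u\in\Ui$. It is supported on the weights in $\xi-\sum_i\N\beta_i$. Any form $\phi$ with $\phi B_i=0$ for all $i\in\I$ equals $\phi(\eta_\xi)\phi_\xi$.
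\end{lem}

\begin{proof}
A highest weight module with generator $\eta$ is spanned by the $B_\bj\eta$, $\bj\in\mathcal J$, by triangularity. So a form with $\phi B_i=0$ for all $i$ is determined by its value on $\eta$.

In the Verma module of highest weight $\xi$ these vectors form a basis. Let $\phi$ be the coefficient of $\eta$ in this basis. We have $K_h\eta=\eta$ for $h\in Y^\imath$, so (Q1) gives $\phi(u\eta)=\varepsilon(u)$ for all $u\in\Ui$. Hence $\phi u=\varepsilon(u)\phi$. The equations $\phi F_j=0$ $(j\in\Ib)$ and $\phi F_i=-\phi Y_i$ $(i\in\Iw)$ give the statement on weights, by induction on height.

Let $i\in\I$ and $n=\pair{h_i}{\xi}+1$. Then $n\alpha_i\notin\sum_k\N\beta_k$; for split $i$ this is because $n$ is odd. So $\phi$ kills $F_i^n\eta$, and hence the highest weight module which it generates. Thus $\phi$ descends to $L(\xi)$.
\end{proof}

We call $\phi_\xi$ \emph{small} if $(\phi_\xi-\delta_\xi)(\cL(\xi))\subset q^{-1}\bA$. The main result of this section is the following.

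\begin{thm}\label{thm:small}
If \eqref{S} holds for all $i\in\Iw$, then $\phi_\xi$ is small for every spherical $\xi$. Conversely, if $\phi_\xi$ is small, then \eqref{S} holds for every $i\in\Iw$ with $\pair{h_i}{\xi}>0$.
\end{thm}

\begin{lem}\label{lem:product}
If $\phi_\xi$ and $\phi_{\xi'}$ are small, then so is $\phi_{\xi+\xi'}$.
\end{lem}

\begin{proof}
The coideal property gives $\phi_{\xi+\xi'}=(\phi_\xi\otimes\phi_{\xi'})\chi$. Also $\delta_{\xi+\xi'}=(\delta_\xi\otimes\delta_{\xi'})\chi$. Now use (C1).
\end{proof}

\subsection{The degree identity}
Fix a spherical $\xi$, and put $\phi=\phi_\xi$. For a linear form $g$ on $L(\xi)$, let
\[
\deg_\mu g=\max\{\deg g(x)\mid x\in\cL(\xi)_\mu\}.
\]
This can be computed on any set of generators of the $\bA$-module $\cL(\xi)_\mu$.

For $k\in\Iw$, let $u_s$ be the vectors of the $\{k\}$-decomposition. The nonzero $F_k^{(r)}u_s$ form an $\bA$-basis of $\cL(\xi)$. For $r\ge0$ and $\mu\in X$, define
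\[
f_k(\mu,r)=d_k^{-1}\max\big\{\deg\phi(F_k^{(r)}u_s)\ \big|\ \wt u_s=\mu+r\alpha_k\big\}.
\]
An empty maximum is $-\infty$, and we put $f_k(\mu,r)=-\infty$ for $r<0$.

\begin{prop}\label{prop:degree}
Let $i$ be nonsplit and $n\ge1$. Let $\theta\mu=-\mu$, and put $\mu_i=\pair{h_i}{\mu}$. Then
\[
\max_{r\ge n}\big(f_i(\mu-n\beta_i,r)+nr\big)
=-np_{\tau i}+(a_i+2)\binom n2+\max_{r\ge n-\mu_i}\big(f_{\tau i}(\mu,r)+nr\big).
\]
\end{prop}

\begin{proof}
Put $\zeta=\mu-n\alpha_{\tau i}$, so that $\wb\zeta=\mu-n\beta_i+n\alpha_i$. We compute $\deg_{\wb\zeta}(\phi F_i^{(n)})$ in two ways.

\emph{Step 1.} We have $\phi F_i=-\phi Y_i$ and $\phi Z_i=0$, and $Z_i$ commutes with $F_i$ and $Y_i$. Hence
\[
\phi F_i^n=-\phi Y_iF_i^{n-1}=-q_i^{2(n-1)}\phi F_i^{n-1}Y_i .
\]
By induction, $\phi F_i^n=(-1)^nq_i^{n(n-1)}\phi Y_i^n$. Moreover, $Y_i^n=\vs_i^nq_i^{a_in(n+1)/2}K_i^{-n}T_{\wb}(E_{\tau i}^n)$.

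The form $\phi$ vanishes on the nontrivial summands of the $\Ib$-decomposition. The operator $T_{\wb}$ preserves every summand and is the identity on the trivial ones. So $\phi T_{\wb}=\phi$. Put $g=\phi E_{\tau i}^{(n)}$. On the weight space $L(\xi)_{\wb\zeta}$ we obtain
\begin{equation}\label{eq:step1}
\phi F_i^{(n)}=(-\vs_i)^n\,q_i^{\,n(n-1)+a_in(n+1)/2-n\mu_i}\;g\,T_{\wb}^{-1}.
\end{equation}

\emph{Step 2.} For $j\in\Ib$, the element $F_j$ commutes with $E_{\tau i}$, so $gF_j=0$. Hence, in the $\Ib$-decomposition, $g$ vanishes on $(\U_\bullet u_s)_\zeta$ unless $\wt u_s=\zeta$.

Suppose $\wt u_s=\zeta$. The lattice $\cL(\U_\bullet u_s)_{\wb\zeta}$ is generated by the extremal vector $u_s'$ obtained from $u_s$ by applying divided powers along a reduced word for $\wb$. If $E_ju=0$ and $\pair{h_j}{\wt u}=m$, then $T_ju=(-q_j)^mF_j^{(m)}u$ by \cite[5.2.2]{Lu94}. Therefore $T_{\wb}u_s=\pm q^eu_s'$, where
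\[
e=\sum_\alpha d_\alpha\pair{\alpha^\vee}{\zeta}=-n\sum_\alpha d_i\pair{h_{\tau i}}{\alpha}=-nd_i\pair{h_i}{2\rho_\bullet}.
\]
Here $\alpha$ runs over the positive roots of $\Ib$, and $d_\alpha=\alpha\cdot\alpha/2$. Thus $\deg_{\wb\zeta}(gT_{\wb}^{-1})=\deg_\zeta g-e$. Insert this and \eqref{eq:degvs} into \eqref{eq:step1}. The terms in $\rho_\bullet$ cancel, leaving
\begin{equation}\label{eq:step2}
d_i^{-1}\deg_{\wb\zeta}(\phi F_i^{(n)})=-np_{\tau i}+(a_i+2)\binom n2-n\mu_i+d_i^{-1}\deg_\zeta g .
\end{equation}

\emph{Step 3.} For $m\ge n$, the Gaussian binomial coefficient $\genfrac{[}{]}{0pt}{1}{m}{n}_i$ has degree $d_in(m-n)$. In the $\{i\}$-decomposition, $F_i^{(n)}F_i^{(r-n)}u_s=\genfrac{[}{]}{0pt}{1}{r}{n}_iF_i^{(r)}u_s$ for $r\ge n$. So
\[
d_i^{-1}\deg_{\wb\zeta}(\phi F_i^{(n)})=\max_{r\ge n}\big(f_i(\mu-n\beta_i,r)+n(r-n)\big).
\]
In the $\{\tau i\}$-decomposition, the basis vectors of weight $\zeta$ are the nonzero $F_{\tau i}^{(r+n)}u_s$ with $\wt u_s=\mu+r\alpha_{\tau i}$. Those with $r<0$ are killed by $E_{\tau i}^{(n)}$. For $r\ge0$, such a vector is nonzero exactly when $r+n\le\mu_i+2r$, and then
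\[
E_{\tau i}^{(n)}F_{\tau i}^{(r+n)}u_s=\genfrac{[}{]}{0pt}{0}{\mu_i+r}{n}_iF_{\tau i}^{(r)}u_s .
\]
So
\[
d_i^{-1}\deg_\zeta g=\max_{r\ge n-\mu_i}\big(f_{\tau i}(\mu,r)+n(\mu_i+r-n)\big).
\]
Substituting both formulas into \eqref{eq:step2} proves the proposition.
\end{proof}

\subsection{Real rank one}

\begin{prop}\label{prop:rankone}
Suppose $\Iw=\{i,\tau i\}$, and let $\xi$ be spherical with $\ell=\pair{h_i}{\xi}>0$. Then $\phi_\xi$ is small if and only if \eqref{S} holds.
\end{prop}

\begin{proof}
The action of the $E_k,F_k,K_k$ on $L(\xi)$, the lattice, and the form $\phi=\phi_\xi$ depend only on $\ell$, and not on the root datum. So we may suppose that $X$ has a basis consisting of the simple roots and fundamental weights, permuted by $\tau$. Then every $\ell>0$ occurs, or every even $\ell>0$ if $i$ is split. By Lemma~\ref{lem:product}, it is enough to prove sufficiency for $\ell=1$, or for $\ell=2$ if $i$ is split. We prove necessity for every $\ell$.

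\smallskip
\emph{The case $a_i=2$.} From $\phi(B_iF_i\eta_\xi)=0$ we get
\[
\phi(F_i^{(2)}\eta_\xi)=-\vs_i\,q_i^{2-\ell}\,[\ell]_i/[2]_i .
\]
This has degree $\deg\vs_i=-d_i(p_i+2)$. So $p_i>-2$ is necessary. For $\ell=2$ it is sufficient, because $\phi(F_i\eta_\xi)=0$.

\smallskip
In the remaining cases $i$ is nonsplit. Let $k$ range over $\{i,\tau i\}$, and abbreviate $f_k(\xi-m\beta_i,r)$ to $f_k(m,r)$. For $m\in\Z$ and $n\ge1$, Proposition~\ref{prop:degree} reads
\begin{multline}\tag{$\mathrm R_{m,n}$}
\max_{r\ge n}\big(f_k(m+n,r)+nr\big)\\
=-np_{\tau k}+(a_i+2)\binom n2+\max_{r\ge n-\ell+m(a_i+2)}\big(f_{\tau k}(m,r)+nr\big).
\end{multline}
Apply Lemma~\ref{lem:cover} to the one-element subsets of $\I$. Since $\phi F_j=0$ for $j\in\Ib$, it gives
\begin{equation}\label{eq:top}
d_i^{-1}\deg_{\xi-m\beta_i}\phi=\max_k\,\max_{r\ge1}f_k(m,r)\qquad(m\ge1).
\end{equation}
So $\phi$ is small if and only if $f_k(m,r)<0$ for all $k$ and all $m,r\ge1$. By $(\mathrm R_{m,1})$ and \eqref{eq:top}, if $\phi$ vanishes in weight $\xi-m\beta_i$ for some $m\ge1$, then it does so for all larger $m$.

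We have $f_k(0,0)=0$. The right side of $(\mathrm R_{-1,m+1})$ is $-\infty$, so
\begin{equation}\label{eq:vanish}
f_k(m,r)=-\infty\qquad(r>m\ge0).
\end{equation}
Then $(\mathrm R_{0,n})$ gives
\begin{equation}\label{eq:diag}
f_k(n,n)+n^2=-np_{\tau k}+(a_i+2)\binom n2\qquad(1\le n\le\ell).
\end{equation}
In particular $f_k(1,1)=-1-p_{\tau k}$. Hence $p_i,p_{\tau i}>-1$ is necessary in all the remaining cases.

\smallskip
\emph{The case $a_i=0$.} Let $\ell=1$. The right side of $(\mathrm R_{1,1})$ involves only $r\ge2$, so it is $-\infty$ by \eqref{eq:vanish}. Thus $\phi$ is supported on $\xi$ and $\xi-\beta_i$. It is therefore small if $p_i,p_{\tau i}>-1$.

\smallskip
\emph{The case $a_i=-1$.} The right side of $(\mathrm R_{\ell-1,\ell+1})$ involves only $r\ge\ell$, so it is $-\infty$. Hence $f_k(2\ell,r)=-\infty$ for $r>\ell$. Both maxima in $(\mathrm R_{\ell,\ell})$ now reduce to the term $r=\ell$. With \eqref{eq:diag}, we find
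\[
f_k(2\ell,\ell)=-\ell\,(1+p_i+p_{\tau i}).
\]
So $p_i+p_{\tau i}>-1$ is necessary.

Let $\ell=1$. The right side of $(\mathrm R_{2,1})$ involves only $r\ge2$, so it is $-\infty$. Thus $f_k(1,1)$ and $f_k(2,1)$ are the only finite values with $m,r\ge1$. They are negative when \eqref{S} holds.

\smallskip
\emph{The case $a_i\le-2$.} Put $N_k(m)=\max_{r\ge1}(f_k(m,r)+r)$. For $m\ge0$, the maximum on the right of $(\mathrm R_{m,1})$ is over all $r\ge0$. Therefore
\begin{equation}\label{eq:N}
N_k(m+1)=-p_{\tau k}+\max\big(f_{\tau k}(m,0),\,N_{\tau k}(m)\big).
\end{equation}

Assume \eqref{S}. We show by induction on $m\ge0$ that
\[
\deg_{\xi-m\beta_i}\phi\le0\qquad\text{and}\qquad N_k(m)\le\max(0,-p_{\tau k}).
\]
This is clear for $m=0$. If it holds for $m$, then $f_{\tau k}(m,0)\le0$, and \eqref{eq:N} gives
\[
N_k(m+1)\le\max(-p_{\tau k},\,-p_{\tau k}-p_k)\le\max(-p_{\tau k},0)<1 .
\]
Hence $f_k(m+1,r)<0$ for $r\ge1$, and $\deg_{\xi-(m+1)\beta_i}\phi<0$ by \eqref{eq:top}. This completes the induction and shows that $\phi$ is small.

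Conversely, suppose that $\phi$ is small and that $\sigma=-p_i-p_{\tau i}$ is positive. By \eqref{eq:N}, $N_i(1)=-p_{\tau i}$ and $N_i(m+2)\ge N_i(m)+\sigma$. So
\[
N_i(4t+1)\ge2t\sigma-p_{\tau i}\qquad(t\ge0).
\]
Put $N'_k(m)=\max_{r\ge0}(f_k(m,r)+2r)$. All $f_k(m,r)$ are $\le0$, and $a_i+2\le0$. So $(\mathrm R_{m,2})$ gives
\[
N'_k(m+2)\le\max\big(2,\ N'_{\tau k}(m)-2p_{\tau k}\big).
\]
Hence $N'_i(m+4)\le\max(2,\,2-2p_{\tau i},\,N'_i(m)+2\sigma)$, and $N'_i(4t+1)\le2t\sigma+C$ for a constant $C$. On the other hand, $f_i(m,r)\le0$ implies $2N_i(m)\le N'_i(m)$. We conclude that $4t\sigma-2p_{\tau i}\le2t\sigma+C$ for all $t$, which is impossible.
\end{proof}

\begin{rem}\label{rem:infinite}
When $a_i\le-2$, \eqref{eq:N} shows that $N_k(m)>-\infty$ for all $m\ge1$. So $\phi_\xi$ is nonzero on infinitely many weight spaces. It is then not given by pairing with a vector of $L(\xi)$ under the contravariant form.
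\end{rem}

\subsection{}
We can now treat arbitrary real rank.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $\Iw$ is empty, then $L(\xi)$ is one-dimensional. Otherwise, the sets $J=\Ib\cup\{i,\tau i\}$, $i\in\Iw$, cover $\I$. Each is a generalized Satake diagram of real rank one, with the same $a_i$ and $p_i$, and $B_k\in\U_J$ for $k\in J$.

Consider a summand $\U_Ju_s$ of the $J$-decomposition. If $\phi_\xi(u_s)=0$, then $\phi_\xi$ vanishes on this summand. Otherwise $\wt u_s\in\xi+\breve X$ by Lemma~\ref{lem:phi}, so $\wt u_s$ is spherical for $J$. The same lemma shows that $\phi_\xi$ restricts to $\phi_\xi(u_s)$ times the spherical form of $\U_Ju_s$.

Assume \eqref{S} for all $i$. We prove that $\deg_\mu\phi_\xi<0$ for $\mu<\xi$, by induction on the height of $\xi-\mu$. If $\wt u_s>\mu$, then $\phi_\xi(u_s)\in\bA$ by induction. So $\phi_\xi$ maps $\cL(\U_Ju_s)_\mu$ into $q^{-1}\bA$, by Proposition~\ref{prop:rankone}. (A spherical summand with $\ell=0$ is one-dimensional and does not contribute.) Lemma~\ref{lem:cover} completes the induction.

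For the converse, restrict $\phi_\xi$ to $\U_J\eta_\xi$ and apply Proposition~\ref{prop:rankone}.
\end{proof}

\section{$\imath$Canonical bases for modules}\label{sec:mod}

We construct the $\imath$canonical bases and the contraction maps for generalized Satake diagrams, and then prove Theorem~\ref{thm:A}.

\subsection{}
On a based $\U$-module with weights bounded above, put $\ipsi=\Upsilon\psi$. By (Q2), $\ipsi(um)=\ipsi(u)\ipsi(m)$ for $u\in\Uid$. The next result and its proof follow \cite[\S6]{BW21}, where admissible pairs are treated.

\begin{thm}\label{thm:modules}
Let $M$ be a tensor product $L(\la_1)\otimes\dots\otimes L(\la_t)$ with $\la_1,\dots,\la_t\in X^+$, or a module $L^\imath(\la,\mu)$. Then $\ipsi$ is an involution of $\aA M$. For each canonical basis element $G$, there is a unique $\ipsi$-invariant $G^\imath\in\aA M$ with $G^\imath\equiv G$. The $G^\imath$ form an $\A$-basis of $\aA M$ and an $\bA$-basis of $\cL(M)$.
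\end{thm}

\begin{proof}
Let $M=M'\otimes L(\la)$, and suppose that the first assertion holds for $M'$. (We start with the trivial module.) We have $\ipsi(m\otimes\eta_\la)=\ipsi(m)\otimes\eta_\la$. Also,
\[
\aA M=\aA\U^-(\aA M'\otimes\eta_\la)=\bR(\aA M'\otimes\eta_\la)
\]
by \cite[Lemma 2.2]{BW16} and Lemma~\ref{lem:gen}. Since $\bR$ is $\ipsi$-stable, the first assertion holds for $M$. It passes to the based submodules $L^\imath(\la,\mu)$.

The difference $\ipsi(G)-G$ involves only weights higher than that of $G$. So the remaining assertions follow from \cite[Lemma 24.2.1]{Lu94}.
\end{proof}

In particular, a $\ipsi$-invariant element of $\aA M\cap q^{-1}\cL(M)$ is zero. Also, if a set of canonical basis elements spans a $\ipsi$-stable subspace, then the corresponding $G^\imath$ have the same spans over $\A$ and over $\bA$. Put $G^\imath_{\la,\mu}(b)=G_{\la,\mu}(b)^\imath$, with $0^\imath=0$.

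We have $\Upsilon v_{\la,\mu}=v_{\la,\mu}$ for weight reasons. So $v_{\la,\mu}$ is an $\imath$canonical basis element. By Lemma~\ref{lem:pr}, $\aA L^\imath(\la,\mu)=\aA\Uid v_{\la,\mu}$.

\subsection{The contraction maps}
For $z\in X_\imath$, let $D_z$ be the set of $(\la,\mu)\in X^+\times X^+$ with $\overline{\wb\la+\mu}=z$. It is nonempty, since $\overline{\wb\la+\mu}=\overline{\mu-\tau\la}$. Write $(\la',\mu')\succeq(\la,\mu)$ if $\la'-\la$ and $\mu'-\mu$ are dominant. The set $D_z$ is stable under adding $(\tau\nu,\nu)$ for $\nu\in X^+$, so it is directed.

Let $(\la',\mu')\succeq(\la,\mu)$ in $D_z$. Then $\varpi=\wb(\la'-\la)+(\mu'-\mu)$ lies in $\breve X$. So Lemma~\ref{lem:iota} applies, and $\varpi$ is spherical. Define
\[
\pi=(\phi_\varpi\otimes1)\,\iota:\ L^\imath(\la',\mu')\longrightarrow L^\imath(\la,\mu).
\]
By the coideal property, $\pi(uv_{\la',\mu'})=uv_{\la,\mu}$ for $u\in\Uid$. Thus $\pi$ is a $\Uid$-homomorphism which commutes with $\ipsi$ and preserves the $\A$-forms. The maps \eqref{eq:contr} are special cases.

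\begin{lem}\label{lem:lift}
Let $\Sigma\subset\Lambda$ be such that the $G_{\la',\mu'}(b)$, $b\in\Sigma$, span a $\ipsi$-stable subspace. If $\pi G_{\la',\mu'}(b)\equiv G_{\la,\mu}(b)$ for all $b\in\Sigma$, then $\pi G^\imath_{\la',\mu'}(b)=G^\imath_{\la,\mu}(b)$ for all $b\in\Sigma$.
\end{lem}

\begin{proof}
We have $G^\imath_{\la',\mu'}(b)\in G_{\la',\mu'}(b)+\sum_{b'\in\Sigma}q^{-1}\bA\,G_{\la',\mu'}(b')$. So $\pi G^\imath_{\la',\mu'}(b)-G^\imath_{\la,\mu}(b)\equiv0$. This difference is integral and $\ipsi$-invariant, hence zero.
\end{proof}

\begin{prop}\label{prop:stable}
If \eqref{S} holds for all $i\in\Iw$, then $\pi G^\imath_{\la',\mu'}(b)=G^\imath_{\la,\mu}(b)$ for all $b\in\Lambda$ and all $(\la',\mu')\succeq(\la,\mu)$ in $D_z$. In particular, $\pi$ is based.

Conversely, if $\pi_{0,0,\nu}$ is based for one regular dominant $\nu$, then \eqref{S} holds for all $i\in\Iw$.
\end{prop}

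\begin{proof}
By Lemma~\ref{lem:iota},
\[
\pi G_{\la',\mu'}(b)-G_{\la,\mu}(b)=\big((\phi_\varpi-\delta_\varpi)\otimes1\big)\,\iota\,G_{\la',\mu'}(b).
\]
If \eqref{S} holds for all $i$, the right side is $\equiv0$ by Theorem~\ref{thm:small}. Apply Lemma~\ref{lem:lift} with $\Sigma=\Lambda$.

Now let $\pi=\pi_{0,0,\nu}$ be based, and put $v=v_{\tau\nu,\nu}$. The target is $\Qq$ and $\pi(v)=1$, so $\pi$ kills every other $\imath$canonical basis element. Hence it maps every canonical basis element other than $v$ into $q^{-1}\bA$. In particular,
\begin{equation}\label{eq:nec}
\pi(c^-v)\in q^{-1}\bA\qquad(1\ne c\in\B).
\end{equation}
But $\pi(c^-v)=\phi_\varpi(c^-\eta_\varpi)$, where $\varpi=\wb\tau\nu+\nu$. So $\phi_\varpi$ is small. Since $\pair{h_i}{\varpi}>0$ for all $i\in\Iw$, Theorem~\ref{thm:small} applies.
\end{proof}

\begin{prop}\label{prop:kappa}
In the setting of \cite{BW21}, suppose that $\kappa_i\ne0$ for some $i$. Then $\pi_{0,0,\nu}$ is not based for any regular dominant $\nu$.
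\end{prop}

\begin{proof}
The bases and the map $\pi=\pi_{0,0,\nu}$ exist by \cite[Theorem 6.13, Proposition 7.1]{BW21}. If $\pi$ were based, \eqref{eq:nec} would hold by the same argument. Put $\ell=\pair{h_i}{\wb\tau\nu+\nu}>0$. Then $B_iv=F_iv+\kappa_iq_i^{-\ell}v$, while $B_i$ acts on $\Qq$ by $\kappa_i$. So $\pi(F_iv)=\kappa_i(1-q_i^{-\ell})$. As $\kappa_i$ is nonzero and bar invariant, this has degree $\ge0$, contrary to \eqref{eq:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The criterion follows from Propositions~\ref{prop:stable} and \ref{prop:kappa}. It remains to give parameters satisfying \eqref{eq:vs} and \eqref{S}.

For split $i$, take $\vs_i=q_i^{-1}$.

For an orbit with $\tau i\ne i$, we have $c_i\le0$. Take $\vs_i=1$ and $\vs_{\tau i}=\epsilon_iq_i^{-c_i}$. If $a_i=0$, then $i$ has no neighbor in $\Ib$ by \S\ref{sec:Satake}, so $\vs_{\tau i}=1$ as required.

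For nonsplit $i=\tau i$, we have $c_i<0$. Take $\vs_i=1+\epsilon_iq_i^{-c_i}$. If the pair is admissible, one can instead take $\vs_i=q^{-d_ic_i/2}$, since $d_ic_i$ is even \cite[Remark 3.14]{BK15}. Then all parameters lie in $\pm q^\Z$, as \cite{BW18b,Wa24} require.

With these choices $p_i=-1$ for split $i$ and $p_i\ge0$ for nonsplit $i$. So \eqref{S} holds.
\end{proof}

The two special cases stated in the introduction follow from \eqref{eq:degvs}. For monomial parameters it gives $p_i+p_{\tau i}=-c_i$. For split $i$ it gives $p_i\le-1$, with equality only when $\vs_i\in\Z q_i^{-1}$.

\section{Canonical bases on the modified $\imath$quantum groups}\label{sec:Udot}

We pass to the limit to prove Theorem~\ref{thm:B}. The argument for part (1) is a version of that in \cite[\S6]{BW18b}.

\subsection{}
Fix $z\in X_\imath$. By Lemma~\ref{lem:x}, $x_b=x_{b,\zeta}$ is the same for all $\zeta$ of class $z$. For $r\ge0$ and $z'\in X_\imath$, let
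\[
\Sigma=\{b\in\Lambda\mid\hgt b_2\le r,\ \overline{|b|}=z'\}.
\]
This set is finite. Indeed, the root lattice of $\Ib$ is fixed by $\theta$, so it embeds in $X_\imath$.

Let $W\subset\Uid\one_z$ be the span of the elements $B_\bj\,b_1^+\one_z$ of degree $z'$ with $\bj\in\mathcal J$, $l(\bj)\le r$ and $b_1\in\B_\bullet$. It is $\ipsi$-stable, and every homogeneous element of $\Uid\one_z$ lies in some such $W$. By \eqref{eq:unitri} and Lemmas~\ref{lem:x} and \ref{lem:pr}, $\pr_\zeta$ restricts to bijections
\begin{equation}\label{eq:W}
W\longrightarrow\bigoplus_{b\in\Sigma}\Qq\,x_b,\qquad W\cap\aA\Uid\longrightarrow\bigoplus_{b\in\Sigma}\A\,x_b .
\end{equation}
So, for $(\la,\mu)\in D_z$, the $G_{\la,\mu}(b)$ with $b\in\Sigma$ span the $\ipsi$-stable subspace $Wv_{\la,\mu}$.

\begin{lem}\label{lem:asym}
For $(\la',\mu')\succeq(\la,\mu)$ in $D_z$ with $\la,\mu\gg0$, we have $\pi G^\imath_{\la',\mu'}(b)=G^\imath_{\la,\mu}(b)$ for all $b\in\Sigma$.
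\end{lem}

\begin{proof}
Let $H$ be the algebra generated by $K_h$ $(h\in Y^\imath)$ and $K_i^{-1}$ $(i\in\Iw)$. Let $V$ be the algebra generated by $E_kK_k^{-1}$ $(k\in\I)$. Then $\U^-VH$ is an algebra, because
\[
E_kK_k^{-1}F_k-q_k^2F_kE_kK_k^{-1}=q_k^2\,\frac{1-K_k^{-2}}{q_k-q_k^{-1}}\in H .
\]
It contains $\Ui$, because $h_j\in Y^\imath$ for $j\in\Ib$ and $h_i-h_{\tau i}\in Y^\imath$ for $i\in\Iw$.

Let this algebra act on $e_\zeta$. We see that the matrix entries of $\pr_\zeta|_W$ are polynomials in the $q_i^{-\pair{h_i}{\zeta}}$, $i\in\Iw$, with coefficients in $\Qq$ that do not depend on the choice of $\zeta$ in the class $z$. The same holds for its inverse, by the unitriangularity \eqref{eq:unitri}.

Put $\zeta=\wb\la+\mu$ and $\zeta'=\wb\la'+\mu'$. For $i\in\Iw$ we have $\pair{h_i}{\zeta'}\ge\pair{h_i}{\zeta}\ge\pair{h_i}{\mu}$. The matrix of $\pr_\zeta\pr_{\zeta'}^{-1}$ in the basis $\{x_b\}_{b\in\Sigma}$ is a polynomial in the two sets of variables, and its constant term is the identity. So, for $\mu\gg0$,
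\[
\pr_\zeta\pr_{\zeta'}^{-1}(x_b)\in x_b+\sum_{b'\in\Sigma}q^{-1}\bA\,x_{b'}\qquad(b\in\Sigma).
\]
Since $\pi(x_bv_{\la',\mu'})=\pr_\zeta\pr_{\zeta'}^{-1}(x_b)\,v_{\la,\mu}$, Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) For $(\la,\mu)\in D_z$ with $\la,\mu\gg0$, all $G_{\la,\mu}(b)$ with $b\in\Sigma$ are nonzero. By \eqref{eq:W}, the map $u\mapsto uv_{\la,\mu}$ is then injective on $W$. It commutes with $\ipsi$, and it identifies $W\cap\aA\Uid$ with
\[
\bigoplus_{b\in\Sigma}\A\,G_{\la,\mu}(b)=\bigoplus_{b\in\Sigma}\A\,G^\imath_{\la,\mu}(b).
\]
Let $b_1\diamondsuit^\imath_zb_2\in W$ be the preimage of $G^\imath_{\la,\mu}(b)$. It is $\ipsi$-invariant. It does not depend on the large pair $(\la,\mu)$, by Lemma~\ref{lem:asym} and because $D_z$ is directed.

Injectivity on every $W$ shows that an element of $\Uid\one_z$ which kills $v_{\la,\mu}$ for all large $(\la,\mu)\in D_z$ is zero. This gives uniqueness, and hence independence of $r$. The elements with $b\in\Sigma$ form a basis of $W$ and an $\A$-basis of $W\cap\aA\Uid$. Letting $r$, $z'$ and $z$ vary proves (1).

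(2) Assume \eqref{S} for all $i$. Given $b$ and $(\la,\mu)\in D_z$, choose $(\la',\mu')\succeq(\la,\mu)$ large enough for \eqref{eq:main} to hold. Applying $\pi$ and Proposition~\ref{prop:stable} gives \eqref{eq:main} for $(\la,\mu)$.

Conversely, if \eqref{eq:main} always holds, then $\pi G^\imath_{\la',\mu'}(b)=G^\imath_{\la,\mu}(b)$ for every contraction map and every $b$. So these maps are based, and Proposition~\ref{prop:stable} gives \eqref{S}.
\end{proof}

\subsection{}
We record the special case of simple modules.

\begin{cor}
Assume \eqref{S} for all $i\in\Iw$. Let $\mu\in X^+$ and $z=\overline\mu$. In $L(\mu)$ we have
\[
(b_1\diamondsuit^\imath_zb_2)\,\eta_\mu=
\begin{cases}(b_2^-\eta_\mu)^\imath&\text{if }b_1=1,\\ 0&\text{if }b_1\ne1.\end{cases}
\]
In particular, the annihilator of $\eta_\mu$ in $\aA\Uid$ is spanned by a subset of the $\imath$canonical basis.
\end{cor}

\begin{proof}
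We have $L^\imath(0,\mu)=L(\mu)$. The vectors $G_{0,\mu}(1,b_2)=b_2^-\eta_\mu$ already exhaust its canonical basis, so $G_{0,\mu}(b)=0$ when $b_1\neq1$. Now apply Theorem~\ref{thm:B}(2).
\end{proof}

\end{document}
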